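\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\bL}{\mathbf L}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Vect}{\mathrm{Vect}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
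\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Completeness of Categorical Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A dg category with an action of an algebraic group $G$ has a character, which is a complex of sheaves on $G/G$ equivariant for loop rotation. We prove that these characters are complete. Over an algebraic extension of $\Q$, every equivariant complex is a character, and the $\infty$-category of such complexes is obtained from dualizable $G$-categories by inverting the functors that induce isomorphisms on characters. This holds for weak actions, strong actions and actions of loop groups. It also holds for sheaves of categories on derived stacks, where it says that the categorified Chern character is a localization.

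All of these statements follow from one theorem about modules over a monoidal dg category, which need be neither commutative nor rigid. Over any field of characteristic zero the theorem holds with traces taken over $\Q$, and we show that this qualification is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The character theory of a finite group rests on one fact: characters identify the complexified representation ring with the space of class functions. This paper proves the corresponding fact for group actions on categories. Ben-Zvi and Nadler \cite{BN1} explained how traces in higher algebra produce character formulas on derived loop spaces, with a view to a harmonic analysis of such actions. Their formulas pass from categories to characters. We go in the other direction, and determine which sheaves are characters, which maps between characters come from functors, and when two categories have the same character.

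Section~\ref{summary} states the results and Section~\ref{overview} outlines the argument. The three remaining sections follow that outline. We first form a localization of the category of representations, then compute it using tensor algebras, and finally specialize to quasicoherent sheaves and $\D$-modules.

\subsection{Summary}\label{summary}

\begin{setting}\label{setting}
A dg category is a presentable stable $\Q$-linear $\infty$-category, and functors between dg categories preserve colimits. Tensor products, traces and loop spaces are formed over $\Q$. The letter $k$ denotes an algebraic extension of $\Q$; for objects defined over $k$, traces and loop spaces over $k$ and over $\Q$ agree. Larger fields are discussed in Section~\ref{fields}.
\end{setting}

Let $\cE$ be a monoidal dg category. We write $\Rep(\cE)$ for the $\infty$-category of dualizable left $\cE$-modules. Its morphisms are the \emph{adjointable} $\cE$-linear functors, meaning those whose right adjoint preserves colimits and is $\cE$-linear. A fully faithful morphism is called an \emph{embedding}. The cocenter
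$$\Tr(\cE)=\cE\ot_{\cE\ot\cE^{\mathrm{rev}}}\cE$$
carries a circle action, and the trace of the identity defines the \emph{character functor}
$$\ch:\Rep(\cE)\longrightarrow\Tr(\cE)^{S^1}.$$
A morphism $f$ is a \emph{character equivalence} if $\ch(f)$ is an isomorphism.

\begin{example}
Let $\cE=\cQ(X)$ be the category of quasicoherent sheaves on a perfect stack. Then $\Tr(\cE)=\cQ(\cL X)$, where $\cL X$ is the derived loop space, and $\ch$ is the categorified Chern character of \cite{TV,HSS}. For $X=BG$, modules are categories $C$ with an algebraic, or weak, action of $G$ \cite{G}. The character is then a complex on $G/G$ whose fiber at $g$ is the trace of $g$ on $C$.

Modules over the convolution category $\D(G)$ are categories with a strong action of $G$. Their characters are $\D$-modules on $G/G$.
\end{example}

\begin{defn}\label{proper}
A dualizable $\cE$-module $P$ is \emph{proper} if its evaluation map $\ev_P:P\ot P^\vee\to\cE$ is adjointable as a map of $\cE$-bimodules. We say $\cE$ has \emph{enough proper modules} if the images of the functors $\ev_P$, for $P$ proper, generate $\cE$ under colimits.
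\end{defn}

\begin{thm}\label{main}
Let $\cE$ be a monoidal dg category with enough proper modules. Then the character functor induces an equivalence of $\infty$-categories
$$\Rep(\cE)[\text{\em character equivalences}^{-1}]\ \xrightarrow{\ \sim\ }\ \Tr(\cE)^{S^1}.$$
In particular:

\smallskip
$\bullet$ {\bf Existence:} Every object of $\Tr(\cE)^{S^1}$ is the character of a dualizable module.

\smallskip
$\bullet$ {\bf Uniqueness:} Two dualizable modules have isomorphic characters in $\Tr(\cE)^{S^1}$ if and only if they embed in a third in such a way that both quotients have character zero.

\smallskip
$\bullet$ {\bf Converse to functoriality:} Every equivariant map $\ch(C)\to\ch(D)$ has the form $\ch(s)^{-1}\circ\ch(f)$, where $f:C\to D'$ is a morphism and $s:D\to D'$ is an embedding whose quotient has character zero.
\end{thm}

\begin{thm}\label{applications}
The following monoidal categories have enough proper modules, so that Theorem~\ref{main} applies to them.

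\smallskip
$\bullet$ {\bf Stacks:} $\cQ(X)$, for a derived stack $X$ with affine diagonal such that $\cQ(X)$ is dualizable. Characters then lie in $\cQ(\cL X)^{S^1}$. This includes weak actions of an affine algebraic group $G$ over $k$, with characters in $\cQ(G/G)^{S^1}$.

\smallskip
$\bullet$ {\bf Strong actions:} $\D(G)$, for an affine algebraic group $G$ over $k$. Characters lie in $\D(G/G)^{S^1}$.

\smallskip
$\bullet$ {\bf Loop groups:} $\D(G(\!(t)\!))$, for a reductive group $G$ over $k$.

\smallskip
$\bullet$ {\bf Rigid categories:} any rigid monoidal dg category.
\end{thm}

\begin{example}
Here are two concrete consequences, proved in Section~\ref{consequences}.

$\bullet$ A conjugation-equivariant quasicoherent sheaf on $G$ is the character of a $G$-category exactly when its tautological automorphism, which acts by $g$ on the fiber at $g$, is the identity.

$\bullet$ Up to character equivalence, every dualizable weak $G$-category is built by colimits and shifts from the categories $\cQ(V)$ of sheaves on finite-dimensional representations $V$ of $G$. This plays the role of Brauer's induction theorem.
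\end{example}

\begin{remark}
The categories we construct are large. We make no claim about which sheaves are characters of smooth and proper categories. We also do not know whether the hypothesis of Theorem~\ref{main} can be removed.
\end{remark}

\subsection{Inspirations and motivations}

Characters of group actions on categories were introduced for finite groups by Ganter and Kapranov \cite{GK}. They were placed on derived loop spaces by To\"en and Vezzosi \cite{TV} and by Ben-Zvi, Francis and Nadler \cite{BFN,BN1,BN2}. Hoyois, Scherotzke and Sibilla \cite{HSS} made the character a functor and showed that it factors through noncommutative motives over the stack. Traces relative to a noncommutative monoidal category are developed in \cite{GKRV,GRV}. These works construct the character and compute it in examples. To our knowledge, its completeness has not been established for any class of groups or stacks.

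The closest earlier result is the theorem of Ramzi, Sosnilo and Winges \cite{RSW} that localizing motives are a localization of the category of stable $\infty$-categories. We borrow from them the use of fully faithful functors as cofibrations, and Section~\ref{localization} adapts their argument. The use of sheaves on an interval to desuspend comes from Efimov's theory \cite{E}.

The idea that Hochschild homology is the linear part of an invariant of endomorphisms is due to Dundas and McCarthy \cite{DM}. Related universal properties appear in the work of Kaledin \cite{Ka} and of Harpaz, Nikolaus and Saunier \cite{HNS}. For $\cE=\Vect$, Theorem~\ref{main} is close to a combination of these results with \cite{RSW}. For general $\cE$ one must control morphisms in the cocenter, which is given only as a colimit of categories. For rigid $\cE$ they are computed in \cite{GKRV}. The categories $\D(G)$ and $\D(G(\!(t)\!))$ are not rigid in general, and proper modules serve as our substitute for rigidity.

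\section{Overview}\label{overview}

\subsection{Characters in category theory}
Let $\bL$ be the localization in Theorem~\ref{main}. Modules can be glued along embeddings, and characters are additive under gluing. It follows that $\bL$ is stable and cocomplete, and that the character induces a conservative functor
$$\chi:\bL\to\Tr(\cE)^{S^1}$$
preserving colimits. To show that such a functor is an equivalence, it is enough to realize each map from a generator of the target to a character. Uniqueness of the realization, and all higher coherences, then follow formally.

\subsection{Characters of tensor algebras}
An endofunctor $\Phi$ of a module $D$ generates a free monad $T(\Phi)=\bigoplus_{n\ge0}\Phi^n$. Its modules form a noncommutative vector bundle over $D$. In $\bL$ we can extract the part $W(\Phi)$ of this category on which dilations act with weight one. Its character is the free equivariant object on the trace of $\Phi$. This realizes the generators.

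The path algebra of a quiver with two vertices and two opposite arrows lifts the cyclic symmetry $\tr(ab)\simeq\tr(ba)$ to an isomorphism $W(ab)\simeq W(ba)$. For an endofunctor $\Psi$ of a proper module, every map from $\tr(\Psi)$ to a character is a composite of natural transformations and a cyclic symmetry. This realizes the maps.

\subsection{Characters for sheaves}
It remains to find proper modules. For $\cQ(X)$ the regular module is proper by the projection formula for the diagonal. For $\D(G)$ we use modules over the Lie algebra. For loop groups we induce from finite-dimensional quotients of the arc group, which preserves properness because the affine Grassmannian is ind-proper.

\section{Characters in category theory}

In this section $\cE$ is an arbitrary monoidal dg category.

\subsection{Preliminaries}\label{prelim}

A module $C$ is dualizable precisely when $\Fun_\cE(C,-)$ commutes with colimits and with tensoring by dg categories. In that case $C^\vee=\Fun_\cE(C,\cE)$ and $\Fun_\cE(C,D)=C^\vee\ot_\cE D$.

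For a bimodule $N$, put $\langle N\rangle=N\ot_{\cE\ot\cE^{\mathrm{rev}}}\cE$. Thus $\Tr(\cE)=\langle\cE\rangle$, and the image of the canonical functor $[-]:\cE\to\Tr(\cE)$ generates under colimits. For dualizable $C$, the \emph{trace} is the functor
$$\tr=\langle\ev_C\rangle:\ \End_\cE(C)=\langle C\ot C^\vee\rangle\longrightarrow\Tr(\cE),$$
and $\ch(C)=\tr(\id_C)$.

For two dualizable modules $C,P$ we have
$$\big\langle(C\ot C^\vee)\ot_\cE(P\ot P^\vee)\big\rangle=\Fun_\cE(C,P)\ot\Fun_\cE(P,C).$$
Applying $\ev_C$ horizontally and $\ev_P$ vertically gives a commutative square
\begin{equation}\label{square}
\vcenter{\xymatrix{
\Fun_\cE(C,P)\ot\Fun_\cE(P,C)\ar[r]^-{\mu_P}\ar[d]_-{\mu_C}&\End_\cE(P)\ar[d]^-{\tr_P}\\
\End_\cE(C)\ar[r]^-{\tr_C}&\Tr(\cE)
}}
\end{equation}
in which $\mu_P(a\ot b)=ab$ and $\mu_C(a\ot b)=ba$. Its commutativity is the \emph{cyclic symmetry} $m:\tr(ab)\simeq\tr(ba)$.

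We use the following standard properties of traces. They are the functoriality theorems of \cite[\S2]{HSS}, applied to the Morita $(\infty,3)$-category \cite{JS} of monoidal dg categories; see also \cite[\S3]{GKRV} and \cite[\S1]{GRV}. For the description of the circle action see \cite[Example 4.2.2]{TFT}.

\begin{enumerate}
\item[(T1)] The trace is a functor of pairs $(C,\Phi)$ with $C\in\Rep(\cE)$ and $\Phi\in\End_\cE(C)$. A morphism $(C,\Phi)\to(D,\Psi)$ is an adjointable $f$ together with a map $f\Phi\to\Psi f$, and it induces
$$\tr(\Phi)\to\tr(f^R\Psi f)\overset{m}\simeq\tr(\Psi ff^R)\to\tr(\Psi).$$
\item[(T2)] The circle acts on $\Tr(\cE)$ through the cyclic bar construction, and $C\mapsto\tr(\id_C)$ lifts to a functor $\ch:\Rep(\cE)\to\Tr(\cE)^{S^1}$.
\item[(T3)] An $(\cE,\cE')$-bimodule $N$ which is dualizable over $\cE$ induces an equivariant functor $\Tr(\cE')\to\Tr(\cE)$. It intertwines the functors of (T1) and (T2) with $N\ot_{\cE'}-$.
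\end{enumerate}

The forgetful functor $\Tr(\cE)^{S^1}\to\Tr(\cE)$ is conservative and preserves colimits. We omit it from the notation and write $\Ind$ for its left adjoint, which is computed by a colimit over $S^1$.

Let $D$ be dualizable and let $A$ be an algebra in $\End_\cE(D)$. We write $D_A$ for the category of $A$-modules in $D$. It is dualizable, with dual the category of right $A$-modules in $D^\vee$, and extension of scalars makes $A\mapsto D_A$ a functor to $\Rep(\cE)$. The identity of $D_A$ has the bar resolution $|\mathrm{ind}\circ A^\bullet\circ\mathrm{res}|$. Taking its trace gives the usual formula
\begin{equation}\label{bar}
\ch(D_A)\simeq\big|\tr(A^{\bullet+1})\big|
\end{equation}
in $\Tr(\cE)$, naturally in $A$. The $0$-simplices give a natural map $\iota_A:\tr(A)\to\ch(D_A)$, which is the identity for $A=\id_D$. The $1$-simplices give a natural homotopy
\begin{equation}\label{faces}
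\iota_A\circ\tr(\mathrm{mult})\ \simeq\ \iota_A\circ\tr(\mathrm{mult})\circ m\ :\ \tr(AA)\to\ch(D_A).
\end{equation}

\subsection{Gluing}

\begin{lemma}\label{colimits}
The category $\Rep(\cE)$ has small colimits, and they are computed in $\cE$-modules.
\end{lemma}

\begin{proof}
Let $C=\colim C_i$ be the colimit in $\cE$-modules of a diagram in $\Rep(\cE)$. It is also the limit of the $C_i$ along the right adjoints of the transition functors \cite[Chapter I.1]{GR}. So the insertions $C_i\to C$ are adjointable, and their right adjoints are jointly conservative. It follows that a functor out of $C$ is adjointable if and only if its restrictions to the $C_i$ are.

Next, $\Fun_\cE(C,D)=\lim C_i^\vee\ot_\cE D$. The transition functors $-\circ f$ have left adjoints $-\circ f^R$, so this limit is the colimit along those left adjoints. Hence it commutes with colimits in $D$ and with tensoring by dg categories, and $C$ is dualizable.
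\end{proof}

For an embedding $f:B\to C$, the quotient $q:C\to C/B$ is the pushout along $B\to0$. By the proof above, $q^R$ identifies $C/B$ with the kernel of $f^R$.

\begin{lemma}\label{exact}
(1) The pushout of an embedding is an embedding with the same quotient.

(2) The character preserves coproducts and pushouts along embeddings.
\end{lemma}

\begin{proof}
(1) Let $f:B\to C$ be an embedding and $g:B\to D$ a morphism. The pushout is the fiber product $D\times_BC$ along $g^R$ and $f^R$. The projection to $D$ has the fully faithful left adjoint $d\mapsto(d,fg^Rd)$, and its kernel is the kernel of $f^R$.

(2) For an embedding $f$ there is a cofiber sequence $ff^R\to\id_C\to q^Rq$. Since $f^Rf=\id$ and $qq^R=\id$, the morphisms of pairs
$$(B,\id)\to(C,ff^R),\qquad(C,q^Rq)\to(C/B,\id)$$
induce isomorphisms on traces. They identify the trace of the cofiber sequence with
$$\ch(B)\to\ch(C)\to\ch(C/B),$$
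the null-homotopy in both cases being the one given by $qf=0$; compare \cite[\S3]{HSS}. By (1), the character therefore takes a pushout along an embedding to a square whose rows have the same cofiber.

For a coproduct, the insertions $f_i$ are embeddings and $\id=\bigoplus f_if_i^R$. Now take traces.
\end{proof}

For a dualizable dg category $V$ we have $\ch(V\ot C)=HH(V)\ot\ch(C)$. We will need two such categories with $HH(V)=0$.

\begin{example}\label{acyclic}
(1) Let $\mathbb F$ be the ind-completion of the category of complexes with cohomology of countable dimension. It contains $\Vect$ by an embedding. The countable direct sum defines an adjointable endofunctor $S$ with $S\simeq\id\oplus S$, so $HH(\mathbb F)=0$.

(2) For a locally compact Hausdorff space $Y$, the dg category $\Shv(Y)$ is self-dual, and the trace of its identity is $\Gamma_c(Y,\Delta^*\Delta_!\Q)=\Gamma_c(Y,\Q)$; see \cite{E}. This vanishes for $Y=(0,1]$. Extension by zero is an embedding $\Shv((0,1))\to\Shv((0,1])$ with quotient $\Vect$.
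\end{example}

\subsection{Localization}\label{localization}

We recall a theorem of Cisinski in the form stated in \cite[\S2]{RSW}. A \emph{category of cofibrant objects} is an $\infty$-category with an initial object and two wide subcategories, the cofibrations and the weak equivalences, subject to the following axioms. Maps from the initial object are cofibrations. Pushouts of cofibrations exist and are cofibrations. Weak equivalences satisfy two-out-of-three and are stable under pushout along cofibrations. Every map factors as a cofibration followed by a weak equivalence.

\begin{thm}[{\cite[\S7.2, Propositions 7.5.6 and 7.7.1]{Ci}}]\label{cisinski}
Let $\ell$ be the localization of a category of cofibrant objects at its weak equivalences.

(1) The target has finite colimits, and $\ell$ preserves the initial object and pushouts along cofibrations.

(2) Every morphism of the target is $\ell(s)^{-1}\ell(f)$, where $s$ is both a cofibration and a weak equivalence.

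(3) If small coproducts exist and preserve weak equivalences, then the target has small coproducts and $\ell$ preserves them.
\end{thm}

We apply this in a universe in which $\Rep(\cE)$ is small. Let $\ell:\Rep(\cE)\to\bL$ be the localization at the character equivalences, and $\chi:\bL\to\Tr(\cE)^{S^1}$ the induced functor.

\begin{lemma}\label{factor}
Every morphism $f:B\to C$ in $\Rep(\cE)$ factors as an embedding $B\to Z$ followed by a character equivalence $Z\to C$. The latter has a section which is an embedding.
\end{lemma}

\begin{proof}
Let $Z_0$ be the pushout of $f$ along the embedding $B\to\Fun(\Delta^1,B)$, $b\mapsto(0\to b)$. Its objects are triples $(b,c,fb\to c)$. There are three embeddings
$$s(b)=(b,fb,\id),\qquad r(b)=(b,0,0),\qquad t(c)=(0,c,0).$$
The functor $p(b,c,\alpha)=c$ is the quotient by $r$, and it satisfies $ps=f$ and $pt=\id$.

Let $Z$ be the pushout of $r:B\to Z_0$ along $B\to\mathbb F\ot B$. By Lemma~\ref{exact}(1), the map $Z_0\to Z$ is an embedding, and $\mathbb F\ot B\to Z$ is an embedding with quotient $C$. Since $\ch(\mathbb F\ot B)=0$, the quotient map $Z\to C$ is a character equivalence. The required embeddings are induced by $s$ and $t$.
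\end{proof}

\begin{prop}\label{stable}
The $\infty$-category $\bL$ is stable and has small colimits. The functor $\chi$ is conservative and preserves small colimits.
\end{prop}

\begin{proof}
By Lemmas~\ref{colimits}, \ref{exact} and~\ref{factor}, the embeddings and the character equivalences make $\Rep(\cE)$ a category of cofibrant objects, and coproducts preserve weak equivalences. So $\bL$ has small colimits by Theorem~\ref{cisinski}. It is pointed, since localizations preserve initial and final objects.

Tensoring with a dualizable dg category preserves character equivalences, so it descends to $\bL$. The two sequences of Example~\ref{acyclic} give natural isomorphisms
$$\Sigma\,\ell(C)\simeq\ell\big((\mathbb F/\Vect)\ot C\big),\qquad\Sigma\,\ell\big(\Shv((0,1))\ot C\big)\simeq\ell(C).$$
The two tensoring functors commute with each other. Hence $\Sigma$ is an equivalence and $\bL$ is stable.

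By Theorem~\ref{cisinski}(2) and Lemma~\ref{factor}, every arrow of $\bL$ is isomorphic to the image of an embedding. Thus Lemma~\ref{exact}(2) shows that $\chi$ preserves cofibers, as well as coproducts. Finally, if $\chi(\ell C)=0$ then $0\to C$ is a character equivalence, so $\ell C=0$. An exact functor with this property is conservative.
\end{proof}

\subsection{A criterion for equivalence}

\begin{lemma}\label{criterion}
Let $\chi:\bL\to\cT$ be a conservative, colimit preserving functor between cocomplete stable $\infty$-categories. Let $\cG$ be a class of objects generating $\cT$ under colimits. Suppose that for each $g\in\cG$, $N\in\bL$ and $x:g\to\chi N$, there is a map $t:T\to N$ such that $\chi(t)$ is isomorphic to $x$ over $\chi N$. Then $\chi$ is an equivalence.
\end{lemma}

\begin{proof}
Suppose $\chi T$ is isomorphic to an object of $\cG$. We claim that the map on homotopy classes $[T,N]\to[\chi T,\chi N]$ is bijective for all $N$.

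Given $x:\chi T\to\chi N$, apply the hypothesis to $(\id,x):\chi T\to\chi(T\oplus N)$. We obtain $(t_1,t_2):T'\to T\oplus N$ with $\chi(t_1)$ invertible. Then $t_1$ is invertible, and $t_2t_1^{-1}$ lifts $x$.

Given $f:T\to N$ with $\chi(f)=0$, let $h:N'\to T$ be its fiber. Then $\chi(h)$ has a section. Applying the hypothesis to that section gives $t:T'\to N'$ with $\chi(ht)$ invertible. So $ht$ is invertible, and $fht=0$ forces $f=0$. This proves the claim.

Let $\bL_0$ consist of those $T$ for which $\chi$ is an equivalence on all mapping spectra out of $T$. It is closed under colimits, and $\chi$ is fully faithful on it. By the claim, and the hypothesis with $N=0$, its essential image contains $\cG$. Hence $\chi:\bL_0\to\cT$ is an equivalence. For any $N\in\bL$, choose $T\in\bL_0$ and an isomorphism $\chi T\simeq\chi N$. It lifts to a map $T\to N$, which is invertible because $\chi$ is conservative. So $\bL_0=\bL$.
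\end{proof}

\section{Characters of tensor algebras}

\subsection{Linear parts}

Let $F$ be any functor from a stable $\infty$-category to a cocomplete stable $\infty$-category; we do not assume it is additive. Applying $F$ to multiplication by $2$ gives a natural endomorphism $F(2)$ of $F$. We define the \emph{linear part} of $F$ by
$$F^{\lin}=\fib\Big(F\longrightarrow\colim\big(F\xrightarrow{F(2)-2}F\xrightarrow{F(2)-2}\cdots\big)\Big).$$
This construction is functorial in $F$ and commutes with colimits in $F$. It also commutes with precomposition by exact functors and with postcomposition by colimit preserving ones.

Suppose the target is $\Q$-linear and $F(2)$ acts as $2^n$ on each value of $F$. Then $F^{\lin}=F$ if $n=1$, and $F^{\lin}=0$ otherwise.

\begin{defn}
Fix a dualizable module $D$. For $\Phi\in\End_\cE(D)$, let $T(\Phi)=\bigoplus_{n\geq0}\Phi^n$ be the free algebra on $\Phi$. We define functors $\End_\cE(D)\to\bL$ by
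$$U(\Phi)=\ell(D_{T(\Phi)}),\qquad W=U^{\lin}.$$
\end{defn}

The inclusion $\Phi\to T(\Phi)$, followed by $\iota_{T(\Phi)}$, gives a natural map $\tr(\Phi)\to\chi U(\Phi)$ in $\Tr(\cE)$. Since $\tr^{\lin}=\tr$, it lifts to a natural map
$$\iota:\tr(\Phi)\longrightarrow\chi W(\Phi).$$

\begin{prop}\label{free}
The adjoint map $\Ind\tr(\Phi)\to\chi W(\Phi)$ is an isomorphism. Consequently $W$ preserves colimits.
\end{prop}

\begin{proof}
The second assertion follows from the first and Proposition~\ref{stable}. The first concerns only the linear part of $\Phi\mapsto\ch(D_{T(\Phi)})$, and we reduce it to a universal case.

Let $\cE_0$ be the monoidal dg category freely generated by one object $x$, that is, the category of $\mathbf N$-graded complexes. Letting $x$ act by $\Phi$ makes $D$ an $(\cE,\cE_0)$-bimodule, and
$$D\ot_{\cE_0}(\cE_0)_{T(x)}=D_{T(\Phi)}.$$
By (T3) we obtain an equivariant functor $\Tr(\cE_0)\to\Tr(\cE)$. It preserves colimits, so it commutes with $\Ind$ and with linear parts. It carries the character of $(\cE_0)_{T(x)}$, its dilation endomorphism and the map $\iota$ to the corresponding data for $\Phi$. We may therefore assume $\cE=D=\cE_0$ and $\Phi=x$.

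Now $\Tr(\cE_0)$ is the category of local systems of complexes on the cyclic bar construction of the monoid $\mathbf N$. That space is a disjoint union $\coprod_{n\ge0}B_n$ according to total degree, and $B_1$ is a free $S^1$-orbit. In each simplicial degree of \eqref{bar}, dilation by $2$ acts as $2^n$ on the summand supported on $B_n$. So the linear part $H$ of the character is its summand supported on $B_1$.

Equivariant local systems on $B_1$ are constant, and the stalk functor identifies them with $\Vect$. The object $[x]$ corepresents the stalk, so $\Ind[x]$ is the constant local system $\Q$. Let $V$ be the stalk of $H$.

To compute $V$, use the monoidal functor $\cE_0\to\Vect$ forgetting the grading. The induced functor on cocenters takes a local system to its homology. It sends $H$ to the weight one part of the Hochschild homology of a polynomial ring, so
$$V\ot H_*(S^1,\Q)\simeq\Q\cdot x\oplus\Q\cdot dx .$$
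Hence $V=\Q$. The same functor sends $\iota$ to the map $1\mapsto x$, so $\iota\ne0$. Thus $\Ind[x]\to H$ is a nonzero map $\Q\to\Q$.
\end{proof}

\subsection{Cyclic symmetry}

Let $P$ and $C$ be dualizable modules, and take $D=P\oplus C$. We regard functors between $P$ and $C$, and endofunctors of either, as objects of $\End_\cE(D)$. Recall the functors $\mu_P,\mu_C$ of \eqref{square}.

\begin{prop}\label{cyclic}
There is an isomorphism $\theta:W\circ\mu_P\simeq W\circ\mu_C$ of functors
$$\Fun_\cE(C,P)\ot\Fun_\cE(P,C)\to\bL$$
such that $\chi(\theta)\circ\iota\simeq\iota\circ m$.
\end{prop}

\begin{proof}
By Proposition~\ref{free}, all functors involved preserve colimits. The tensor product of dg categories over $\Q$ agrees with their tensor product as presentable $\infty$-categories. By its universal property \cite[\S4.8.1]{HA}, it suffices to construct $\theta$ and the homotopy naturally in pairs $a:C\to P$, $b:P\to C$.

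Let $A=T(a\oplus b)$. An object of $D_A$ is a pair $p\in P$, $c\in C$ with maps $ac\to p$ and $bp\to c$. The summands $ab$ and $ba$ of $A$ define algebra maps
$$T(ab)\longrightarrow A\longleftarrow T(ba).$$
We claim that both induce character equivalences. By symmetry we treat the second.

We have $D_{T(ba)}=P\oplus C_{T(ba)}$. Extension of scalars $j:C_{T(ba)}\to D_A$ has right adjoint $(p,c)\mapsto c$. The $C$-component of the free $A$-module on $c\in C$ is $\bigoplus_n(ba)^nc$, so the unit of $j$ is invertible on free modules. Thus $j$ is an embedding. Its quotient is the category of objects with $c=0$, which is $P$, and the composite $P\to D_A\to P$ is the identity. The claim now follows from Lemma~\ref{exact}.

We obtain natural isomorphisms $U(ab)\simeq\ell(D_A)\simeq U(ba)$. Under them, the maps from $\tr(ab)$ and $\tr(ba)$ to the character become the restrictions of $\iota_A$. Restricting the homotopy \eqref{faces} along $ab\to AA$ shows that these two restrictions correspond under $m$, naturally in $a$ and $b$.

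Finally take linear parts in the variable $a$. Since $ab$ and $ba$ are exact functors of $a$, this replaces $U$ by $W$ and gives $\theta$ together with the required homotopy.
\end{proof}

\subsection{Proper modules}

\begin{prop}\label{basechange}
Let $P$ be a proper module and $C$ a dualizable one, with endofunctors $\Psi$ and $\Phi$ respectively. For every map $x:\tr(\Psi)\to\tr(\Phi)$ in $\Tr(\cE)$, there is an object
$$M\in\Fun_\cE(C,P)\ot\Fun_\cE(P,C)$$
with maps $y:\Psi\to\mu_PM$ and $z:\mu_CM\to\Phi$ such that $x\simeq\tr(z)\circ m\circ\tr(y)$.
\end{prop}

\begin{proof}
The map $\ev_C$ defines a natural transformation
$$\big\langle(C\ot C^\vee)\ot_\cE-\big\rangle\longrightarrow\langle-\rangle$$
between $2$-functors on $\cE$-bimodules. The square \eqref{square} is its naturality square for $\ev_P$. Since $P$ is proper, $\ev_P$ has a right adjoint in the $2$-category of bimodules. So the vertical arrows of \eqref{square} have right adjoints induced by $\ev_P^R$, and the base change map
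$$\mu_P\circ\mu_C^R\longrightarrow\tr_P^R\circ\tr_C$$
is the naturality isomorphism for $\ev_P^R$. In particular it is invertible.

Put $M=\mu_C^R\Phi$ and let $z$ be the counit. Let $y$ be the map $\Psi\to\tr_P^R\tr_C(\Phi)\simeq\mu_PM$ adjoint to $x$. By the definition of the base change map, the counit $\tr_P\tr_P^R\tr_C(\Phi)\to\tr_C(\Phi)$ corresponds to $\tr(z)\circ m$. This gives the factorization.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $\cG$ consist of the objects $\Ind\tr(\Psi)$, for $\Psi$ an endofunctor of a proper module $P$. The objects $\tr(\Psi)$ include the classes $[e]$ of all $e$ in the image of $\ev_P$. By hypothesis they generate $\Tr(\cE)$. Since the right adjoint of $\Ind$ is conservative, $\cG$ generates $\Tr(\cE)^{S^1}$.

We verify the hypothesis of Lemma~\ref{criterion}. Every object of $\bL$ is $\ell C$ for some module $C$, and an equivariant map $\Ind\tr(\Psi)\to\ch(C)$ is adjoint to a map $x:\tr(\Psi)\to\tr(\id_C)$. Choose $M,y,z$ as in Proposition~\ref{basechange}, with $\Phi=\id_C$.

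On $D=P\oplus C$, the functor $\id_C$ becomes the projector $e$ onto the second summand. The inclusion $e\to\id_D$ extends to an algebra map $T(e)\to\id_D$, which gives a morphism $U(e)\to\ell D$. Let $t$ be the composite
$$W(\Psi)\xrightarrow{W(y)}W(\mu_PM)\xrightarrow{\ \theta\ }W(\mu_CM)\xrightarrow{W(z)}W(e)\to U(e)\to\ell D\to\ell C.$$
By the naturality of $\iota_A$ in $A$, the composite
$$\tr(e)\to\chi U(e)\to\ch(D)\to\ch(C)$$
is the identity. By the naturality of $\iota$ and Proposition~\ref{cyclic}, we get
$$\chi(t)\circ\iota\simeq\tr(z)\circ m\circ\tr(y)\simeq x.$$
Proposition~\ref{free} now identifies $\chi(t)$ with the given equivariant map. By Proposition~\ref{stable} and Lemma~\ref{criterion}, $\chi$ is an equivalence.

Existence follows because $\ell$ is essentially surjective. The converse to functoriality follows from Theorem~\ref{cisinski}(2) and Lemma~\ref{exact}.

For uniqueness, write an isomorphism $\ch(C)\simeq\ch(C')$ as $\ch(s)^{-1}\ch(f)$, with $f:C\to C''$ and with $s:C'\to C''$ an embedding and a character equivalence. Then $f$ is a character equivalence too. Lemma~\ref{factor} applied to $f$ gives embeddings $C\to Z$ and $C''\to Z$, both character equivalences. So $C$ and $C'$ embed in $Z$ with quotients of character zero. The reverse implication is Lemma~\ref{exact}(2). \qed

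\section{Characters for sheaves}

We prove Theorem~\ref{applications} and then draw some consequences. The following lemma supplies all the proper modules we need.

\begin{lemma}\label{supply}
(1) If the product $\cE\ot\cE\to\cE$ is adjointable as a map of bimodules, then $\cE$ has enough proper modules. In particular this holds if $\cE$ is rigid.

(2) Let $\cK_i$ be monoidal dg categories with enough proper modules, and let $N_i$ be $(\cE,\cK_i)$-bimodules which are dualizable over $\cE$. Suppose the evaluation maps $N_i\ot_{\cK_i}N_i^\vee\to\cE$ are adjointable as maps of bimodules, and that their images generate $\cE$. Then $\cE$ has enough proper modules. In particular the property is Morita invariant.
\end{lemma}

\begin{proof}
(1) The product is the evaluation map of the regular module. Its adjointability is part of the definition of rigidity \cite[Chapter I.1, \S9]{GR}.

(2) For a proper $\cK_i$-module $P$, the $\cE$-module $N_i\ot_{\cK_i}P$ is dualizable, with evaluation map
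$$N_i\ot_{\cK_i}(P\ot P^\vee)\ot_{\cK_i}N_i^\vee\longrightarrow N_i\ot_{\cK_i}N_i^\vee\longrightarrow\cE.$$
Both arrows are adjointable. As $P$ varies the images of the first arrow generate, and as $i$ varies so do those of the second.
\end{proof}

\subsection{Quasicoherent sheaves}

Let $X$ have affine diagonal and let $\cQ(X)$ be dualizable. This holds for perfect stacks \cite{BFN}. It also holds for eventually coconnective QCA stacks, locally almost of finite type, with affine diagonal \cite{DG}.

Dualizability gives $\cQ(X)\ot\cQ(X)\simeq\cQ(X\times X)$ \cite[Chapter I.3]{GR}, and the product becomes $\Delta^*$. Since $\Delta$ is affine, $\Delta_*$ preserves colimits and satisfies the projection formula. So Lemma~\ref{supply}(1) applies.

The cyclic bar construction of the commutative algebra $\cQ(X)$ is its tensor with $S^1$, so it maps equivariantly to $\cQ(\cL X)$. This map is an equivalence, because both sides are the category of modules over $\Delta^*\Delta_*\cO_X$ in $\cQ(X)$.

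\subsection{$\D$-modules}

Let $G$ be an affine algebraic group over $k$. By a theorem of Beraldo \cite[\S2]{Be}, the category of $\mathfrak g$-modules defines a Morita equivalence between $\D(G)$ and the monoidal category of Harish-Chandra bimodules. The latter is rigid: it has compact unit and is generated by the dualizable objects $U\mathfrak g\ot V$, for $V$ a finite-dimensional representation. By Lemma~\ref{supply}, $\D(G)$ has enough proper modules. Its cocenter is the category of coinvariants for conjugation, which is $\D(G/G)$.

Now let $G$ be reductive, and let $\cE=\D(G(\!(t)\!))$ be the convolution category of \cite{Be}. Let $K=G[\![t]\!]$, with congruence subgroups $K_n$ for $n\geq1$. Averaging over $K_n$ is a central idempotent $e_n\to1$ of $\D(K)$. We have $e_n\D(K)=\D(K/K_n)$ and $\colim e_n=1$.

We apply Lemma~\ref{supply}(2) with $\cK_n=\D(K/K_n)$ and $N_n=\cE e_n$, whose dual is $e_n\cE$. The evaluation map is the composite
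$$\cE\ot_{\D(K)}e_n\D(K)\ot_{\D(K)}\cE\longrightarrow\cE\ot_{\D(K)}\cE\longrightarrow\cE.$$
The first arrow has a bimodule right adjoint induced by convolution with $e_n$.

For the second, let $\pi:\mathrm{Gr}=G(\!(t)\!)/K\to\operatorname{Spec}k$ be the affine Grassmannian. Naturally in an $\cE$-module $C$, the action map $\cE\ot_{\D(K)}C\to C$ is identified with
$$\pi_*\ot\id:\D(\mathrm{Gr})\ot_kC\to C,$$
where the loop group acts diagonally on the source. Since $\mathrm{Gr}$ is ind-proper, this functor has the equivariant right adjoint $\pi^!\ot\id$; compare \cite[\S3.1]{CD}. Taking $C=\cE$ shows that the second arrow is adjointable as a map of bimodules.

The images of the evaluation maps generate $\cE$ because $\colim e_n=1$. This completes the proof of Theorem~\ref{applications}. \qed

\subsection{Consequences for algebraic groups}\label{consequences}

A circle action on a category determines an automorphism of the identity functor, which we call the \emph{twist}. On $\cQ(G/G)$ it acts by $g$ on the fiber at $g$.

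\begin{corollary}\label{heart}
Let $G$ be an affine algebraic group over $k$. An object in the heart of $\cQ(G/G)$, respectively $\D(G/G)$, underlies the character of a dualizable weak, respectively strong, $G$-category if and only if its twist is the identity.
\end{corollary}

\begin{proof}
The heart is an ordinary category preserved by the circle action. The homotopy fixed points of $S^1=B\mathbf Z$ on an ordinary category are the objects on which the twist is the identity. Now apply Theorem~\ref{main}.
\end{proof}

For a representation $V$, the character of $\cQ(V)$ is the pushforward to $G/G$ of the structure sheaf of the derived fixed point locus $\{(g,v):gv=v\}$, as in \cite{BN1}. These simplest geometric characters generate all others.

\begin{corollary}\label{brauer}
Let $G$ be an affine algebraic group over $k$. The localization of dualizable weak $G$-categories at character equivalences is generated under colimits and shifts by the categories $\cQ(V)$, for $V$ a finite-dimensional representation of $G$.
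\end{corollary}

\begin{proof}
Take $\cE=D=\cQ(BG)$. The $G$-category $\cQ(V)$ corresponds to the module $D_{\Sym V^*}$. The map $T(V^*)\to\Sym V^*$ commutes with dilations and is an isomorphism in weights at most one. By \eqref{bar} it induces an isomorphism on the linear parts of characters. So Proposition~\ref{free} builds $\Ind[V^*]$ from $\ch(\cQ(V))$ by a sequential colimit and a fiber. Finite-dimensional representations generate $\cQ(BG)$, hence the objects $\Ind[V^*]$ generate $\cQ(G/G)^{S^1}$. We conclude by Theorem~\ref{main}.
\end{proof}

\subsection{Other ground fields}\label{fields}

Suppose $\cE$ is linear over a field $F$ of characteristic zero. Theorem~\ref{main} applies as stated, with the cocenter formed over $\Q$. The $F$-linear cocenter and characters are obtained from it by the base change $-\ot_{HH(F/\Q)}F$. If $F$ is algebraic then $HH(F/\Q)=F$, which justifies Setting~\ref{setting}. Otherwise characters satisfy an additional constraint of Gauss--Manin type, and the $F$-linear form of the theorem can fail.

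\begin{prop}
Let $F=\Q(t)$ and $G=\mathbb G_m$ over $F$. The skyscraper sheaf at $t\in G(F)$, with trivial $G$-action, has trivial twist. It is not the $F$-linear character of any dualizable weak $G$-category.
\end{prop}

\begin{proof}
Suppose it were, and let $N$ be the global sections of the character formed over $\Q$. This is an $S^1$-equivariant module over the ring of functions on the loop space over $\Q$, namely
$$\Q[x^{\pm1}]\ot HH(F/\Q),\qquad HH_*(F/\Q)=F\oplus F\,dt .$$
Here $x$ is the coordinate on $G$, and the Connes operator satisfies $Bx=0$ and $Bt=dt$.

By assumption $N\ot_{HH(F/\Q)}F=F$, with $x$ acting as $t$. Tensoring $N$ with the cofiber sequence $F[1]\to HH(F/\Q)\to F$ shows that the homology of $N$ has an $F$-basis $n,\ dt\cdot n$. The element $x-t$ kills $n$, and hence all of the homology. By the Leibniz rule,
$$0=B\big((x-t)n\big)=-dt\cdot n+(x-t)Bn=-dt\cdot n,$$
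a contradiction.
\end{proof}

\end{document}
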